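\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\co}{\mathsf{co}}
\newcommand{\abst}{\mathsf{abst}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\dummy}{\mathsf{dummy}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dle}{\sqsubseteq}
\newcommand{\ap}{\mathrel{\lhd}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\suc}{\mathsf{S}}
\newcommand{\nil}{[\,]}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\cif}{\mathsf{if}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\lh}{\mathsf{lh}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\conc}{\mathbin{+\!\!+}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\boole}{\mathsf{boole}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\ti}[1]{[\![#1]\!]}
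\newcommand{\dB}{\widetilde{\mathbb{B}}}
\newcommand{\dN}{\widetilde{\mathbb{N}}}
\newcommand{\dL}{\widetilde{\mathbb{L}}}

\begin{document}

\title[Strong normalisation without stratification]
{Strong normalisation for applied lambda calculi without stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger interpreted the untyped $\lambda$-calculus with constructors and
recursive constants in a strict domain model, and showed that a term whose
value is not $\bot$ is strongly normalising if all its stratified
approximations are. We give a short direct proof, for the same model, that
needs no hypothesis on the approximations. It consists of one relation between
domain elements and terms, obtained by Pitts' method, and an induction on
terms. Berger's normalisation theorem for typed calculi follows at once,
without its assumptions that the type system be strongly normalising and the
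rules type-sound. As an application we recover strong normalisation of
system~$F$ with modified bar recursion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

When a typed $\lambda$-calculus is enriched with data types and recursive
constants, its termination has to be established anew. For structural
recursion one can extend the reducibility arguments of Tait and Girard
\cite{Tait67,Girard71}. Bar recursion \cite{Spector62} and its modified form
\cite{BBC98,BO05} are harder, because they terminate for reasons of
continuity, and the early proofs had to bring infinite terms into the syntax
\cite{Tait71,Vogel76}. Berger \cite{Berger05} moved the continuity argument
into a strict domain model $D$ of the untyped calculus. His main theorem
\cite[theorem~3.6]{Berger05} states that a term with a value other than $\bot$
is strongly normalising, provided that all its stratified approximations are.
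These are terms of an auxiliary calculus in which the recursive rules can be
unfolded only to a bounded depth. He deduced that typeable terms are strongly
normalising if all constants have total values, the rules are type-sound, and
the type system is strongly normalising for all type-sound stratified rules
\cite[theorem~4.1]{Berger05}. The last condition calls for a separate
normalisation proof for each type system.

Coquand and Spiwack \cite{CS07} simplified the method by removing the proviso.
They introduce a system of intersection types, prove it strongly normalising
with reducibility candidates, and replace $D$ by a model made of filters of
types. Abel \cite{Abel07} gave a syntactic proof of the normalisation step for
this type system. Berger \cite{Berger08}, building on \cite{CS07}, constructed
a further strict model, which also admits overlapping rules. Bernadet and
Graham-Lengrand \cite{BG13} showed that with non-idempotent intersection types
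the normalisation step becomes a counting argument. They too work in a model
of their own, and their calculi have no constructors or recursive constants.

Here we prove that in the original model $D$ every term with a value other
than $\bot$ is strongly normalising (theorem~\ref{thm-sn}). This contains both
theorems quoted from \cite{Berger05}. There are three steps.
\begin{itemize}
\item[(a)] We define a relation $a\ap M$ between elements of $D$ and terms.
It says that if $a$ and $M$ are applied to related arguments, and the value
obtained is not $\bot$, then the term obtained is strongly normalising and
produces only constructors predicted by that value.
\item[(b)] We show by induction on $M$ that the value of $M$ is related to
$M$, given that this holds for the constants.
\item[(c)] We obtain it for the constants by applying (b) to the right hand
sides of their rules, once for each stage of the least fixed point.
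\end{itemize}

Unlike the proof in \cite{Berger05}, this one uses no second rewrite system
and no simulation of reductions in it. It does not even use the soundness of
reduction in the model or the semantic substitution lemma. Unlike the proof in
\cite{CS07}, it uses no intersection types, subtyping, inversion lemmas,
filters, neutral terms or candidates. Two observations account for the
brevity. First, since (a) tests a term on a whole list of arguments,
variables, abstractions and constants are all dealt with by one remark on head
reduction (lemma~\ref{lem-basic}(c)). Second, the relation is downward closed,
so a single inequality for each rule is all we need to know about pattern
matching in the model.

The ingredients have a long history. Steps (b) and (c) follow the pattern of
Plotkin's adequacy proof \cite{Plotkin77}, with strong normalisation as the
observation. Testing on lists of arguments is familiar from reducibility
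proofs, for instance \cite{Parigot97}. The circularity in (a) is resolved by
the method of Pitts \cite{Pitts96}, which we carry out in full. That the
proviso can be removed in a suitable model is the insight of \cite{CS07}. Our
contribution is the direct argument, and the fact that the model need not be
changed. The totality of particular constants remains to be checked as in
\cite{Berger05}. We do not try to keep the metatheory weak, as
\cite{Berger05} does for the conditional statement.

Section~\ref{sec-terms} fixes the calculus. Section~\ref{sec-model} recalls
the model and contains the whole proof of the main theorem.
Section~\ref{sec-types} draws the conclusion for typed calculi, and
section~\ref{sec-appl} treats system~$F$ with modified bar recursion.

\section{The untyped calculus with constructors and rewrite rules}
\label{sec-terms}

We use the calculus of \cite{Berger05}. The set $\Lambda$ of \emph{terms} is
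generated from variables $x$, \emph{constructors} $\co$ of fixed arities, and
\emph{constants} $c\in\cC$ by
\[
M,N,K ::= x \mid \co(M_1,\ldots,M_k) \mid c \mid \lambda x\,M \mid MN .
\]
Terms of the second kind are \emph{constructor terms}. Bound variables are
renamed freely, and substitutions $\sigma$ move only finitely many variables.

A \emph{pattern} is a term made of variables and constructors only. We fix a
\emph{rewrite system} $\cR$, that is, a set of rules
\[
cP_1\ldots P_k\mapsto R
\]
in which the $P_i$ are patterns, no variable occurs twice on the left, and
every free variable of $R$ occurs on the left. All rules for $c$ have the same
number $k$ of arguments, the \emph{arity} of $c$ (zero if $c$ has no rules),
and no two of them have unifiable left hand sides.

We write $M\to N$ if $N$ arises from $M$ by contracting, at any position, a
$\beta$-redex or an instance of a rule. If $M\to^* N$, then $N$ is a
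\emph{reduct} of $M$. As usual, $M\to^*M'$ and $N\to^*N'$ imply
$M[N/x]\to^*M'[N'/x]$. A term is \emph{strongly normalising} (SN) if no
infinite reduction starts from it.

Our example has the constructors $\tT$, $\tF$, $0$, $\suc$, $\nil$, $\cons$,
the primitive recursive rules
\[
\begin{array}{rcl@{\qquad}rcl}
\cif\,\tT\,x\,y&\mapsto&x & \cif\,\tF\,x\,y&\mapsto&y\\
\Rec\,x\,y\,0&\mapsto&x & \Rec\,x\,y\,\suc(n)&\mapsto&y\,n\,(\Rec\,x\,y\,n)\\
\lh\,\nil&\mapsto&0 & \lh\,\cons(x,s)&\mapsto&\suc(\lh\,s)\\
\get\,\cons(x,s)\,0&\mapsto&x & \get\,\cons(x,s)\,\suc(n)&\mapsto&\get\,s\,n\\
\nil\conc t&\mapsto&t & \cons(x,s)\conc t&\mapsto&\cons(x,s\conc t)\\
n<0&\mapsto&\tF & 0<\suc(m)&\mapsto&\tT\\
&&&\suc(n)<\suc(m)&\mapsto&n<m
\end{array}
\]
and the rules for \emph{modified bar recursion}, in which $|s|$ stands for
$\lh\,s$ and $s*x$ for $s\conc\cons(x,\nil)$:
\begin{equation}\label{eq-mbr}
\begin{array}{rcl}
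\Phi\,y\,g\,s&\mapsto&y\,(\lambda k.\,\Psi\,y\,g\,s\,k\,(k<|s|))\\
\Psi\,y\,g\,s\,k\,\tT&\mapsto&\get\,s\,k\\
\Psi\,y\,g\,s\,k\,\tF&\mapsto&g\,k\,(\lambda x.\,\Phi\,y\,g\,(s*x)).
\end{array}
\end{equation}
The constant $\Psi$ holds back the recursive call until the test has been
decided, a device due to Vogel \cite{Vogel76}.

\section{Strong normalisation in the strict domain model}
\label{sec-model}

We first recall the model of \cite{Berger05}. Let $D$ be the canonical
(inverse limit) solution in Scott domains of
\[
D\;\cong\;\textstyle\sum_{\co}D^{\mathrm{arity}(\co)}+(D\to D),
\]
where the sum is separated and $D\to D$ consists of the continuous functions.
An element of $D$ is thus $\bot$, or $\co(\vec a)$, or $\abst(f)$ with
$f\in D\to D$. Let $\Fun$ be the set of elements of the last kind. We need one
standard property of the canonical solution \cite{AJ94,Pitts96}: the
continuous maps $p_n\colon D\to D$ given by $p_0(a)=\bot$,
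$p_{n+1}(\bot)=\bot$ and
\[
p_{n+1}(\co(\vec a))=\co(p_n(\vec a)),\qquad
p_{n+1}(\abst(f))=\abst(p_n\circ f\circ p_n)
\]
form an increasing chain whose supremum is the identity.

Application is strict: $a\cdot b:=f(b)$ if $a=\abst(f)$ and $b\neq\bot$, and
$a\cdot b:=\bot$ otherwise. For a possibly empty list
$\vec b=b_1,\ldots,b_m$ we put
$a\cdot\vec b:=(\cdots(a\cdot b_1)\cdots)\cdot b_m$. The strict abstraction
$\abst_!(f)$ is $\bot$ if $f$ is constantly $\bot$, and $\abst(f)$ otherwise.
Likewise $\co_!(\vec a)$ is $\bot$ if some $a_i$ is $\bot$, and $\co(\vec a)$
otherwise. All these operations are continuous. If $\alpha$ assigns elements
of $D$ to the constants and $\eta$ does so to the variables, the \emph{value}
of a term is defined by
\begin{gather*}
[x]^\alpha\eta=\eta(x),\qquad [c]^\alpha\eta=\alpha(c),\qquad
[MN]^\alpha\eta=[M]^\alpha\eta\cdot[N]^\alpha\eta,\\
[\co(\vec M)]^\alpha\eta=\co_!([\vec M]^\alpha\eta),\qquad
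[\lambda x\,M]^\alpha\eta=\abst_!(b\mapsto[M]^\alpha\eta_x^b).
\end{gather*}

For a pattern $P$, let $P(\eta)\in D$ be the result of evaluating $P$ in
$\eta$ with the non-strict constructors. Fix any element $\dummy\in D$. Given
$\alpha$ and a constant $c$ of arity $k$, define $f_c\colon D^k\to D$ as
follows.
\begin{itemize}
\item If $\vec a=\vec P(\eta)$ for a rule $c\vec P\mapsto R$, then
$f_c(\vec a):=[R]^\alpha\eta$.
\item If, for every rule for $c$, matching $\vec a$ against the patterns from
left to right meets a wrong constructor or an element of $\Fun$ before it
meets $\bot$, then $f_c(\vec a):=\dummy$.
\item Otherwise $f_c(\vec a):=\bot$.
\end{itemize}
The conditions on $\cR$ make this unambiguous. Like \cite{Berger05}, we take
$f_c$ to be continuous, as it is when $c$ has finitely many rules. Put
\[
\Gamma(\alpha)(c):=\abst(a_1\mapsto\cdots\abst(a_k\mapsto f_c(\vec a))\cdots)
\]
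if $c$ has a rule, and $\Gamma(\alpha)(c):=\bot$ if it has none. The constants
are interpreted by the least fixed point $\alpha_\cR=\bigsqcup_n\alpha_n$ of
$\Gamma$, where $\alpha_n:=\Gamma^n(\bot)$, and we write $[M]^\cR$ for
$[M]^{\alpha_\cR}$. The main proof uses only the following immediate
consequence of the definition of $\Gamma$:
\begin{equation}\label{eq-rule}
\alpha_{n+1}(c)\cdot\vec P(\eta)\;\dle\;[R]^{\alpha_n}\eta
\qquad\text{for every rule } c\vec P\mapsto R .
\end{equation}

\medskip
We now relate values to terms. Let $X\subseteq D\times\Lambda$. An element $d$
is \emph{$X$-safe for} a term $K$ if $d=\bot$ or both of the following hold:
\begin{itemize}
\item[(S1)] $K$ is SN;
\item[(S2)] whenever $K\to^*\co(\vec K)$, we have $d=\co(\vec d)$ for some
$\vec d$ with $\vec d\mathrel{X}\vec K$.
\end{itemize}
Relations are applied to lists of equal length componentwise. A subset of $D$
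is \emph{closed} if it contains $\bot$ and is closed downwards and under
directed suprema. A relation $X$ is \emph{closed} if
$\{a\mid a\mathrel{X}M\}$ is closed for every $M$.

\begin{lem}\label{lem-exists}
There is a closed relation ${\ap}\subseteq D\times\Lambda$ such that
\[
a\ap M\quad\Longleftrightarrow\quad
a\cdot\vec b\ \text{ is $\lhd$-safe for }M\vec N
\text{ whenever }\vec b\ap\vec N .
\]
\end{lem}

\begin{proof}
For closed relations $X,Y$ let $F(X,Y)$ consist of the pairs $(a,M)$ such that
$a\cdot\vec b$ is $Y$-safe for $M\vec N$ whenever $\vec b\mathrel{X}\vec N$.
The elements that are $Y$-safe for a given term form a closed set: it is
either $\{\bot\}$ or an intersection of sets
$\{\bot\}\cup\{\co(\vec d)\mid\vec d\mathrel{Y}\vec K\}$. Since
$a\mapsto a\cdot\vec b$ is strict and continuous, $F(X,Y)$ is closed.

Intersections of closed relations are closed, so these relations form a
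complete lattice $L$. As $F$ is antitone in its first argument and monotone in
its second, the map $(X,Y)\mapsto(F(Y,X),F(X,Y))$ is monotone on
$L^{\mathrm{op}}\times L$. By the Knaster--Tarski theorem it has a fixed
point:
\[
X=F(Y,X),\qquad Y=F(X,Y).
\]
We show $X\subseteq Y$. By symmetry $X=Y$ follows, and this is the required
relation.

Note that $p_{n+1}(a)\cdot b=p_n(a\cdot p_n(b))$. Indeed, both sides are
$\bot$ if $n=0$, $b=\bot$ or $a\notin\Fun$; otherwise $p_n(b)\neq\bot$ and the
equation holds by the definition of $p_{n+1}$. Using $p_n\dle p_{n+1}$ and
iterating, we get
\begin{equation}\label{eq-proj}
p_{n+1}(a)\cdot\vec b\;\dle\;p_{n+1}(a\cdot p_n(\vec b)).
\end{equation}
Since $Y$ is closed and $a=\bigsqcup_np_n(a)$, it suffices to prove, by
induction on $n$, that $a\mathrel{X}M$ implies $p_n(a)\mathrel{Y}M$. The case
$n=0$ is trivial. For the step, let $a\mathrel{X}M$ and
$\vec b\mathrel{X}\vec N$. The induction hypothesis gives
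$p_n(\vec b)\mathrel{Y}\vec N$, so $d:=a\cdot p_n(\vec b)$ is $X$-safe for
$M\vec N$. Applying the induction hypothesis to the components in (S2), we see
that $p_{n+1}(d)$ is $Y$-safe for $M\vec N$. By (\ref{eq-proj}), so is
$p_{n+1}(a)\cdot\vec b$. Hence $(p_{n+1}(a),M)\in F(X,Y)=Y$.
\end{proof}

From now on \emph{safe} means $\lhd$-safe. The empty list in
lemma~\ref{lem-exists} shows that $a\ap M$ implies that $a$ is safe for $M$.
In particular,
\begin{equation}\label{eq-sn}
\text{if }\bot\neq a\ap M,\text{ then }M\text{ is SN.}
\end{equation}
We write $\eta\ap\sigma$ if $\eta(x)\ap\sigma(x)$ for all variables $x$.

Consider a term $H\vec N$, where $H$ is a variable, a constant or an
abstraction. A reduction step from it is either an \emph{inner step}, in the
body of $H$ or in some $N_i$, or a \emph{head step}, which contracts a redex
$HN_1\ldots N_j$ with $j\ge0$. A \emph{head reduct} of $H\vec N$ is a term
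reached by finitely many inner steps followed by one head step.

\begin{lem}\label{lem-basic}\hfill
\begin{itemize}
\item[(a)] If $d$ is safe for $K$, it is safe for all reducts of $K$. If
$a\ap M\to^*M'$, then $a\ap M'$.
\item[(b)] If $\vec b\ap\vec N$ and $a\cdot\vec b\neq\bot$, then all $N_i$
are SN.
\item[(c)] Let $H$ be a variable, a constant or an SN abstraction, and let all
$N_i$ be SN. If $d$ is safe for all head reducts of $H\vec N$, then $d$ is
safe for $H\vec N$.
\item[(d)] $a\ap x$ for every $a\in D$ and every variable $x$.
\item[(e)] If $\vec b\ap\vec P\sigma$, where no variable occurs twice in the
patterns $\vec P$, then $\vec b\dle\vec P(\eta)$ for some $\eta\ap\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Conditions (S1) and (S2) pass to reducts, and $M\vec N\to^*M'\vec N$.

(b) By strictness no $b_i$ is $\bot$, so (\ref{eq-sn}) applies.

(c) Inner steps cannot go on for ever, and they do not lead to a constructor
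term. Hence every infinite reduction from $H\vec N$, and every reduction from
it to a constructor term, passes through a head reduct.

(d) This follows from (b) and (c), since $x\vec N$ has no head reducts.

(e) Argue by induction on a single pattern $P$, setting $\eta$ to $\bot$
outside its variables. If $P=x$, put $\eta(x):=b$. If $b=\bot$, put
$\eta:=\bot$. Otherwise $P=\co(\vec Q)$, and (S2) gives $b=\co(\vec d)$ with
$\vec d\ap\vec Q\sigma$. The assignments obtained for the $Q_i$ concern
disjoint sets of variables and can be combined. The same goes for a list of
patterns.
\end{proof}

\begin{lem}\label{lem-main}
Suppose $\alpha(c)\ap c$ for all constants $c$. Then $\eta\ap\sigma$ implies
$[M]^\alpha\eta\ap M\sigma$.
\end{lem}

\begin{proof}
We use induction on $M$, for all $\eta$ and $\sigma$. Variables and constants
are covered by the hypotheses. For applications, note that $a\ap K$ and
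$b\ap N$ imply $a\cdot b\ap KN$: put $b$ and $N$ in front of the lists in
lemma~\ref{lem-exists}. In the two remaining cases let $a:=[M]^\alpha\eta$,
let $\vec b\ap\vec N$ be lists of length $m$, and assume
$d:=a\cdot\vec b\neq\bot$. We must show that $d$ is safe for
$(M\sigma)\vec N$.

Let $M=\co(\vec M)$. As $d\neq\bot$, we have $m=0$ and $d=\co(\vec a)$, where
$a_i=[M_i]^\alpha\eta\neq\bot$. By the induction hypothesis
$a_i\ap M_i\sigma$. So each $M_i\sigma$ is SN, and hence so is $M\sigma$. Its
reducts have the form $\co(\vec K)$ with $M_i\sigma\to^*K_i$, and
$a_i\ap K_i$ by lemma~\ref{lem-basic}(a).

Let $M=\lambda x\,M_0$ with $x$ fresh for $\sigma$, and put
$f(b):=[M_0]^\alpha\eta_x^b$. The induction hypothesis gives
\begin{equation}\label{eq-body}
f(b)\ap (M_0\sigma)[N/x]\qquad\text{whenever } b\ap N .
\end{equation}
As $a\neq\bot$, we have $a=\abst(f)$ and $f(b)\neq\bot$ for some $b$. Since
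$b\ap x$, we may take $N=x$ in (\ref{eq-body}) and conclude that $M_0\sigma$,
and hence $M\sigma$, is SN. By lemma~\ref{lem-basic}(b,c) it remains to
consider the head reducts of $(M\sigma)\vec N$. There are none if $m=0$.
Otherwise they are reducts of $(M_0\sigma)[N_1/x]\,N_2\ldots N_m$, and
$d=f(b_1)\cdot b_2\cdots b_m$ is safe for this term by (\ref{eq-body}). Now
apply lemma~\ref{lem-basic}(a).
\end{proof}

\begin{thm}\label{thm-sn}
If $[M]^\cR\eta\neq\bot$ for some $\eta$, then $M$ is strongly normalising.
\end{thm}

\begin{proof}
We show by induction on $n$ that $\alpha_n(c)\ap c$ for all $c$. This is clear
for $\alpha_0=\bot$. For the step, let $\vec b\ap\vec N$ be lists of length
$m$ with $d:=\alpha_{n+1}(c)\cdot\vec b\neq\bot$. By
lemma~\ref{lem-basic}(b,c) it suffices to show that $d$ is safe for every head
reduct of $c\vec N$. Such a term has the form
\[
(R\sigma)\,N'_{k+1}\ldots N'_m ,
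\]
where $cP_1\ldots P_k\mapsto R$ is a rule, $N_i\to^*P_i\sigma$ for $i\le k$,
and $N_i\to^*N_i'$ for $i>k$. By lemma~\ref{lem-basic}(a,e) there is
$\xi\ap\sigma$ with $b_i\dle P_i(\xi)$ for $i\le k$. Then (\ref{eq-rule}) and
lemma~\ref{lem-main}, applied to $\alpha_n$, give
\[
\alpha_{n+1}(c)\cdot b_1\cdots b_k\;\dle\;\alpha_{n+1}(c)\cdot\vec P(\xi)
\;\dle\;[R]^{\alpha_n}\xi\;\ap\;R\sigma .
\]
Thus $\alpha_{n+1}(c)\cdot b_1\cdots b_k\ap R\sigma$. As $b_i\ap N'_i$ for
$i>k$, the element $d$ is safe for the head reduct.

Since $\lhd$ is closed, $\alpha_\cR(c)\ap c$ for all $c$. By
lemma~\ref{lem-basic}(d), every $\eta$ is related to the identity
substitution. So $[M]^\cR\eta\ap M$ by lemma~\ref{lem-main}, and
(\ref{eq-sn}) completes the proof.
\end{proof}

This is \cite[theorem~3.6]{Berger05} with the hypothesis on stratified
approximations deleted.

\begin{rem}
In \cite{Berger05} the result of applying an element $\co(\vec a)$ to an
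argument $b\neq\bot$ is left open, and we have made the natural choice $\bot$.
The theorem holds for any other continuous choice too. Keep the operation
$\cdot$ in the definition of $\lhd$. Call a term \emph{functional} if it is an
abstraction or a constant applied to fewer arguments than its arity, and add a
third condition for safety:
\begin{itemize}
\item[(S3)] if $K$ has a functional reduct, then $d\in\Fun$.
\end{itemize}
The set $\Fun\cup\{\bot\}$ is closed and is preserved by the $p_n$, so
lemma~\ref{lem-exists} is unaffected. Inner steps never turn a non-functional
term into a functional one. Hence lemma~\ref{lem-basic}(c) remains true
provided $d\in\Fun$ when $H\vec N$ is itself functional, and this is so in
each use of it. One new case arises in lemma~\ref{lem-main}, an application
$KN$ with $\co(\vec a)\ap K$ and $\bot\neq b\ap N$. By (S3), $K$ has no
functional reduct. So all reductions of $KN\vec N$ take place inside $K$, $N$
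and the $N_i$, and lead neither to constructor terms nor to functional terms.
By (\ref{eq-sn}) and lemma~\ref{lem-basic}(b), every element of $D$ is
therefore related to $KN$.
\end{rem}

\section{Strong normalisation for typed terms}
\label{sec-types}

Let a set of \emph{types} be given, together with an arbitrary relation
$\Delta\vdash M\colon\rho$ between assignments $\Delta$ of types to the
constants, closed terms $M$ and types $\rho$. Given sets
$\ti{\rho}\subseteq D\setminus\{\bot\}$, call $\alpha$ \emph{total} for
$\Delta$ if $\alpha(c)\in\ti{\Delta(c)}$ for all $c$. Following
\cite{Berger05}, these sets form a \emph{type interpretation} if
$[M]^\alpha\in\ti{\rho}$ whenever $\Delta\vdash M\colon\rho$ and $\alpha$ is
total for $\Delta$.

\begin{thm}\label{thm-type}
If $\alpha_\cR$ is total for $\Delta$ in some type interpretation, then every
closed term typeable under $\Delta$ is strongly normalising.
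\end{thm}

\begin{proof}
If $\Delta\vdash M\colon\rho$, then $[M]^\cR\in\ti{\rho}$, so
$[M]^\cR\neq\bot$ and theorem~\ref{thm-sn} applies.
\end{proof}

This is \cite[theorem~4.1]{Berger05} without three of its assumptions: that
the type system is strongly normalising, that it is stable under substitution
of constants, and that $\cR$ is type-sound.

\section{Application to bar recursion}
\label{sec-appl}

We finish with the application in \cite[theorem~5.4]{Berger05}. The type
interpretation and the totality argument are Berger's, and we include them to
make the result self-contained. The adaptation of Girard's proof to stratified
rules, which is needed there \cite[proposition~5.1]{Berger05}, drops out.

Let $\cR$ be the example of section~\ref{sec-terms}. The types are
\[
\rho,\rho'::=p\mid\boole\mid\nat\mid\lst(\rho)\mid\rho\to\rho'\mid
\forall p\,\rho .
\]
They are assigned by the rules of Curry-style system~$F$ and the evident rules
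for the constructors of booleans, numbers and lists. The constants have the
following types, with $p$ universally quantified:
\[
\begin{array}{l@{\;:\;}l@{\qquad}l@{\;:\;}l}
\cif&\boole\to p\to p\to p & \Rec&p\to(\nat\to p\to p)\to\nat\to p\\
\lh&\lst(p)\to\nat & \get&\lst(p)\to\nat\to p\\
{<}&\nat\to\nat\to\boole & {\conc}&\lst(p)\to\lst(p)\to\lst(p)
\end{array}
\]
\begin{align*}
\Phi&:((\nat\to p)\to\nat)\to(\nat\to(p\to\nat)\to p)\to\lst(p)\to\nat\\
\Psi&:((\nat\to p)\to\nat)\to(\nat\to(p\to\nat)\to p)\to\lst(p)\to
\nat\to\boole\to p .
\end{align*}

Let $\dummy$ be the least solution of $\dummy=\abst(a\mapsto\dummy)$. A
\emph{totality set} is a subset of $D$ that contains $\dummy$ but not $\bot$.
Put $\dB:=\{\tT,\tF\}\cup\Fun$. Let $\dN$ be the closure of $\{0\}\cup\Fun$
under $\suc$, and let $\dL(A)$ be the closure of $\{\nil\}\cup\Fun$ under
$\cons(a,\cdot)$ for $a\in A$. Put
$A\to B:=\{\abst(f)\mid f(A)\subseteq B\}$. If $A$ and $B$ are totality sets,
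so are all these, and so is any nonempty intersection of totality sets. Given
totality sets $\tau(p)$ for the type variables, we therefore obtain totality
sets $\ti{\rho}\tau$ by reading $\boole$, $\nat$, $\lst$, $\to$ as $\dB$,
$\dN$, $\dL$, $\to$, and $\forall p$ as the intersection over all totality
sets.

\begin{lem}\label{lem-F}
On closed types this is a type interpretation.
\end{lem}

\begin{proof}
Let $\alpha$ be total. By induction on the derivation of $M\colon\rho$ from a
context $x_1\colon\rho_1,\ldots,x_n\colon\rho_n$, we have
$[M]^\alpha\eta\in\ti{\rho}\tau$ for all $\tau$ and $\eta$ with
$\eta(x_i)\in\ti{\rho_i}\tau$. In the rules for application and constructors,
strictness has no effect, because totality sets exclude $\bot$. In the rule
for abstraction, the function being abstracted maps $\dummy$ into a totality
set, so $\abst_!$ agrees with $\abst$ on it. Generalisation is immediate, and
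instantiation uses
$\ti{\rho[\rho'/p]}\tau=\ti{\rho}\tau_p^{\ti{\rho'}\tau}$.
\end{proof}

\begin{thm}\label{thm-bar}
In system $F$ with primitive recursion and modified bar recursion, every
typeable term is strongly normalising.
\end{thm}

\begin{proof}
Free term variables can be abstracted and free type variables generalised. By
theorem~\ref{thm-type} and lemma~\ref{lem-F} it is therefore enough to show
that $\alpha_\cR$ is total. We write constants for their values and fix a
totality set $A$ for $p$. A constant applied to too few total arguments lies
in $\Fun$, so we need only show that full lists of total arguments give total
results.

Matching total arguments against the patterns never meets $\bot$. So either a
rule applies and the result is the value of its right hand side, or the result
is $\dummy$, which is total at every type. This settles $\cif$. For $\Rec$ and
$<$ use induction on the generation of the last argument in $\dN$, and for
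$\lh$, $\get$ and $\conc$ on that of the first argument in $\dL(A)$. Any
further constants defined by primitive recursion are treated in the same way.

For $\Phi$ and $\Psi$, fix $y\in(\dN\to A)\to\dN$ and
$g\in\dN\to(A\to\dN)\to A$. For $s\in\dL(A)$ and $k\in D$ put
\[
h_s(k):=\Psi\cdot y\cdot g\cdot s\cdot k\cdot(k<|s|),\qquad
\varphi(s):=\Phi\cdot y\cdot g\cdot s=y\cdot\abst_!(h_s).
\]
Call $s$ \emph{bad} if $\varphi(s)\notin\dN$. In that case $h_s$ does not map
$\dN$ into $A$. By (\ref{eq-mbr}), for $k\in\dN$ and $b\in\dB$,
\begin{equation}\label{eq-psi}
\Psi\cdot y\cdot g\cdot s\cdot k\cdot b\in A
\quad\text{unless $b=\tF$ and $s*x$ is bad for some $x\in A$.}
\end{equation}
So both constants are total if there is no bad list.

Suppose $s$ is bad. If $s$ ended in an element of $\Fun$ instead of $\nil$,
then $|s|$ would have the form $\suc^n(\dummy)$ and $k<|s|$ would never be
$\tF$, so $h_s$ would map $\dN$ into $A$ by (\ref{eq-psi}). Hence $s$ is an
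ordinary list $[x_0,\ldots,x_{n-1}]$. Using (\ref{eq-psi}) repeatedly, choose
$x_n,x_{n+1},\ldots\in A$ such that $s_m:=[x_0,\ldots,x_{m-1}]$ is bad for all
$m\ge n$. Define $u_m\colon D\to D$ by
\[
u_m(\suc^i(0)):=x_i,\qquad u_m(\suc^i(e)):=\dummy
\qquad(i<m,\ e\in\Fun),
\]
and by $\bot$ elsewhere. The sets $\{\suc^i(0)\}$ and $\suc^i(\Fun)$ are
pairwise disjoint and Scott open, and their union is $\dN$. So the $u_m$ are
continuous, they form a chain, and their supremum $u$ maps $\dN$ into $A$.
Thus $y\cdot\abst(u)\in\dN$. Since $\dN$ is open,
$y\cdot\abst(u_m)\in\dN$ for some $m>n$.

Now $u_m\dle h_{s_m}$. Indeed, for $i<m$ the test $k<|s_m|$ gives $\tT$ at
$k=\suc^i(0)$, so that $h_{s_m}(k)=x_i$, and it gives $\dummy$ at
$k=\suc^i(e)$, so that $h_{s_m}(k)=\dummy$. In particular $h_{s_m}$ is not
constantly $\bot$, and
\[
y\cdot\abst(u_m)\;\dle\;y\cdot\abst(h_{s_m})\;=\;\varphi(s_m).
\]
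As $\dN$ is upward closed, $s_m$ is not bad, a contradiction.
\end{proof}

\end{document}
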